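\documentclass[fleqn,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Complete State Transitions of Vector Resonant Modes\\ Induced by the Fourth-Order Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the resonant modes of the $N$-component coupled Lakshmanan-Porsezian-Daniel equations whose branches all undergo a state transition at one value of the fourth-order coefficient $\varepsilon$. Such complete transitions were recently stated to be impossible. We prove that they exist for every $N\geq2$. When the background wavenumbers are distinct, the eigenvalues of the mode must be collinear. Three eigenvalues give a four-parameter family of Y-shaped multipeak solitons and a family with periodic branches. Four or more require $\varepsilon=-1/(8A)$, where $A$ is the background intensity, and must lie on a ray of argument $\pi/3$ or $2\pi/3$. These solutions include the fusion of $N$ solitons into one. For two components with equal amplitudes $a$ and wavenumbers $\pm\beta$, all branches can become solitons precisely when $3/8<\beta^2/a^2\leq\sqrt2-1$. For the whole vector hierarchy, we find the least order at which a given mode is completely transformed, and the sharp number of transformed waves sharing one velocity. We also explain why degenerate waves respond to the fourth-order effect and not to the third-order one.
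\end{abstract}

\section{Introduction}
A plane wave of the focusing nonlinear Schr\"odinger equation supports several oscillating excitations: the Akhmediev breather (AB)~\cite{AB}, the Kuznetsov-Ma soliton (KMS)~\cite{KM}, the moving Tajiri-Watanabe breather (TW)~\cite{TW}, and their rational limit, the rogue wave (RW)~\cite{RW}. Higher-order terms can lock the internal oscillation of such a wave to its envelope, so that it travels without change of shape. This state transition is well documented for scalar equations~\cite{Chow,Wang16,Crabb}.

For a vector field $\psi=(\psi^{(1)},\dots,\psi^{(N)})^\top$, the basic model is the Manakov system~\cite{Manakov}
\begin{equation}\label{Man}
i\psi_t+\tfrac12\psi_{xx}+M\psi=0,\qquad M=\psi^\dagger\psi .
\end{equation}
It has degenerate and non-degenerate breathers~\cite{Liu22} and beating solitons (BSs)~\cite{Liu24}. It also has resonant modes, in which three breather branches meet at a junction~\cite{Gelash}. With $P=\psi^\dagger\psi_x$, its third-order extension is the coupled Hirota (CH) system
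\begin{equation}\label{CH}
i\psi_t+\tfrac12\psi_{xx}+M\psi+i\varepsilon[\psi_{xxx}+3M\psi_x+3P\psi]=0 .
\end{equation}
State transitions of Eqs.~(\ref{CH}) were reported only in the non-degenerate region~\cite{Pan}, and their breather resonances were studied in Ref.~\cite{Bo}. In the related Sasa-Satsuma models, resonances of anti-dark and Mexican-hat solitons are known~\cite{Xu}, and all degenerate ABs were found to be transformed~\cite{Lan}.

The fourth-order extension is given by the coupled Lakshmanan-Porsezian-Daniel (CLPD) equations
\begin{equation}\label{CLPD}
\begin{aligned}
i\psi_t+\tfrac12\psi_{xx}+M\psi+\varepsilon[&\psi_{xxxx}+4M\psi_{xx}+2(M_x+2P)\psi_x\\
&+2(3M^2+P_x^*+2\psi^\dagger\psi_{xx})\psi]=0 .
\end{aligned}
\end{equation}
For $N=2$, Han, Dong and Wang~\cite{HDW} derived transition conditions for TWs, RWs, BSs and single branches of resonant modes, and found transitions in the degenerate region. They concluded that the three branches of a resonant mode cannot be transformed together. They also left open why degenerate transitions appear in Eqs.~(\ref{CLPD}) and not in Eqs.~(\ref{CH}). Li and Zhao~\cite{LiZhao} have since analyzed the spectra of single ABs near the transition.

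In this paper, we call a transition \emph{complete} if every branch of a resonant mode is transformed. Our main result, Theorem~\ref{main}, lists all complete transitions of Eqs.~(\ref{CLPD}) for arbitrary $N$, amplitudes and wavenumbers. The list is nonempty even on the symmetric background of Ref.~\cite{HDW}, where Theorem~\ref{sym} gives the exact parameter range. The impossibility statement of that paper therefore fails for TW and RW resonant modes, although we prove it for two-component BS resonant modes. Theorem~\ref{mech} answers the question about degenerate waves, and Theorems~\ref{count} and~\ref{order} give sharp results for flows of every order.

Sec.~\ref{s2} sets up the hierarchy and its Darboux transformation (DT). Sec.~\ref{s3} treats the fundamental waves. Complete transitions are classified in Sec.~\ref{s4} and specialized to the symmetric background in Sec.~\ref{s5}. Sec.~\ref{s6} deals with higher-order flows, and Sec.~\ref{s7} concludes.

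\section{DT}\label{s2}
In this section, we collect the solutions to be studied, in a form valid for any order and any number of components.

\subsection{Lax pair}
Let $E=\diag(1,0,\dots,0)$ and
\[
U=i\begin{pmatrix}\lambda&\psi^\dagger\\ \psi&0\end{pmatrix}.
\]
There is a unique formal series $\Pi=E+\sum_{k\geq1}\Pi_k\lambda^{-k}$ with $\Pi_x=[U,\Pi]$ and $\Pi^2=\Pi$. The lower left blocks $p_k$ and lower right blocks $D_k$ of its coefficients obey $p_1=\psi$, $D_1=0$ and
\[
p_{k+1}=ip_{k,x}-(\operatorname{tr}D_k)\psi-D_k\psi,\qquad
D_k=\sum_{l=1}^{k-1}(p_lp_{k-l}^\dagger+D_lD_{k-l}).
\]
A real polynomial $f(\lambda)=\sum_kf_k\lambda^k$ of degree $n\geq2$ defines a flow of order $n$ of the standard vector hierarchy~\cite{TU},
\begin{equation}\label{hier}
i\psi_t=\sum_kf_kp_{k+1}.
\end{equation}
This is the compatibility condition of
\begin{equation}\label{lax}
\Psi_x=U\Psi,\qquad \Psi_t=i[f(\lambda)\Pi]_+\Psi ,
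\end{equation}
where $[\,\cdot\,]_+$ denotes the polynomial part. The recursion gives $p_2=i\psi_x$ and $p_3=-\psi_{xx}-2M\psi$, while $ip_4$ and $p_5$ are the square brackets in Eqs.~(\ref{CH}) and (\ref{CLPD}). Thus Eqs.~(\ref{Man})--(\ref{CLPD}) correspond to $f=\frac12\lambda^2$, $\frac12\lambda^2+\varepsilon\lambda^3$ and $\frac12\lambda^2-\varepsilon\lambda^4$, respectively.

\subsection{Localized wave solutions}
We take the background $\psi_0^{(j)}=a_je^{i(\beta_jx-\omega_jt)}$ with $a_j>0$, and put
\[
\mathbf a=(a_1,\dots,a_N)^\top,\quad B=\diag(\beta_j),\quad A=\sum_ja_j^2,\quad \mu_1=\sum_ja_j^2\beta_j .
\]
With $G=\diag(1,\psi_0^{(1)}/a_1,\dots,\psi_0^{(N)}/a_N)$, the function $\Phi=G^{-1}\Psi$ satisfies
\[
\Phi_x=iL\Phi,\qquad L=\begin{pmatrix}\lambda&\mathbf a^\top\\ \mathbf a&-B\end{pmatrix}.
\]
A number $\chi\notin\{-\beta_j\}$ is an eigenvalue of $L$, with eigenspace spanned by $y(\chi)$, exactly when $\lambda=\lambda(\chi)$, where
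\begin{equation}\label{lam}
\lambda(\chi)=\chi-\sum_j\frac{a_j^2}{\chi+\beta_j},\qquad
y(\chi)=\Big(1,\frac{a_1}{\chi+\beta_1},\dots,\frac{a_N}{\chi+\beta_N}\Big)^\top .
\end{equation}
If several components share a wavenumber $\beta$, then $-\beta$ is also an eigenvalue. The corresponding eigenvectors are $y=(0,v)^\top$, where $v$ is supported on those components and $\mathbf a^\top v=0$.

\begin{lemma}\label{disp}
Let $\Theta(\chi)$ be the polynomial part of $f(\lambda(\chi))$ at $\chi=\infty$. The background solves Eq.~(\ref{hier}) with $\omega_j=\Theta(-\beta_j)$, and each eigenpair above gives a solution $Gy\,e^{i[\chi x+\Theta(\chi)t]}$ of Eqs.~(\ref{lax}).
\end{lemma}
\begin{proof}
Let $\tilde\Pi(\lambda)$ be the spectral projector of $L$ for the eigenvalue $\lambda+O(\lambda^{-1})$. It is analytic at infinity with real coefficients, and uniqueness gives $\Pi=G\tilde\Pi G^{-1}$. Hence the background is a solution for certain real $\omega_j$, and $\Phi_t=iW\Phi$ with $W=[f\tilde\Pi]_++\diag(0,\omega_1,\dots,\omega_N)$.

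Compatibility means $[L,W]=0$. So $Wy(\chi)=\hat\Theta(\chi)y(\chi)$ at $\lambda=\lambda(\chi)$, where $\hat\Theta$ is rational with possible poles only at $\infty$ and $-\beta_j$. At these points $\lambda\to\infty$ and $[f\tilde\Pi]_+=f\tilde\Pi+O(\lambda^{-1})$. Near $\chi=\infty$ we have $\tilde\Pi y=y$, so $\hat\Theta=f(\lambda(\chi))+O(\chi^{-1})$. Near $\chi=-\beta_j$ we have $\tilde\Pi y=0$, so $\hat\Theta\to\omega_j$. Thus $\hat\Theta=\Theta$ and $\omega_j=\Theta(-\beta_j)$. For $y=(0,v)^\top$ we have $\tilde\Pi y\equiv0$, which gives $Wy=\Theta(-\beta)y$.
\end{proof}

Polynomials of this kind are familiar from the Benney hierarchy~\cite{Zak}. For the CLPD equations with $\varepsilon\neq0$, in agreement with Ref.~\cite{HDW},
\begin{equation}\label{Theta4}
\Theta(\chi)=\Theta(0)-\varepsilon(\chi^4-K\chi^2+4\mu_1\chi),\qquad K=4A+\frac1{2\varepsilon}.
\end{equation}

We use the DT in the following form~\cite{TU}. If $\Psi=(\Psi_0,\dots,\Psi_N)^\top\neq0$ solves Eqs.~(\ref{lax}) at a non-real $\lambda$, then
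\begin{equation}\label{DT}
\psi^{(j)}[1]=\psi_0^{(j)}+(\lambda^*-\lambda)\frac{\Psi_0^*\Psi_j}{\Psi^\dagger\Psi}
\end{equation}
is a smooth solution of the same flow. We assume $\Im\lambda>0$, since the other sign gives $\psi^*(-x,-t)$. By Eq.~(\ref{lam}), all roots of $\lambda(\chi)=\lambda$ then lie in the upper half-plane. We take
\begin{equation}\label{modes}
\Psi=G\sum_{k=1}^m\varphi_ky_k,\qquad \varphi_k=C_ke^{i[\chi_kx+\Theta(\chi_k)t]},\qquad C_k\neq0,
\end{equation}
with distinct eigenvalues $\chi_k$, not all real. At a multiple root of $\lambda(\chi)=\lambda$, we also allow the first $\chi$-derivative of the mode and list that eigenvalue twice.

The case $m=2$ gives the \emph{fundamental waves}. These are breathers for two distinct non-real eigenvalues, RWs for a repeated eigenvalue, and BSs when one eigenvalue is real. The case $m\geq3$ gives the \emph{resonant modes}. As in Ref.~\cite{HDW}, their \emph{branches} are the fundamental waves with eigenvalues $\chi_k,\chi_l$, $k<l$.

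For non-real eigenvalues, Eq.~(\ref{lam}) yields $y_k^\dagger y_l=(\lambda-\lambda^*)/(\chi_l-\chi_k^*)$. When they are distinct, this leads to the known Gram form~\cite{Ling}
\begin{equation}\label{gram}
F_j:=\frac{\psi^{(j)}[1]}{\psi_0^{(j)}}
=\sum_{k,l}\frac{\chi_k^*+\beta_j}{\chi_l+\beta_j}\,\frac{\varphi_k^*\varphi_l}{\chi_l-\chi_k^*}\bigg/\sum_{k,l}\frac{\varphi_k^*\varphi_l}{\chi_l-\chi_k^*}.
\end{equation}

It will be useful to choose the eigenvalues first and the background afterwards.

\begin{lemma}\label{HB}
Any $N+1$ points of the open upper half-plane are the roots of $\lambda(\chi)=\lambda$ for some $\lambda$ and some $N$-component background with distinct wavenumbers.
\end{lemma}
\begin{proof}
Write $\prod_k(\chi-\chi_k)=\mathcal P_1-ih\mathcal P_2$, where $h=\sum_k\Im\chi_k$ and $\mathcal P_1,\mathcal P_2$ are real and monic. By the Hermite-Biehler theorem~\cite{Levin}, the zeros of $\mathcal P_1$ and $\mathcal P_2$ are real, simple and strictly interlacing. Hence $\mathcal P_1/\mathcal P_2$ has negative residues and equals $\chi-h_0-\sum_ja_j^2/(\chi+\beta_j)$ with real $h_0$. Take $\lambda=h_0+ih$.
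\end{proof}

\section{Vector localized waves and state transitions}\label{s3}
In this section, we give an exact transition criterion, apply it to the degenerate region, and count the transformed waves.

\subsection{Vector TWs, RWs and BSs}
A fundamental wave is \emph{transformed} if all $|\psi^{(j)}[1]|$ depend only on $x-Vt$ for some real $V$. For its eigenvalues $\chi_a,\chi_b$, put
\begin{equation}
\kappa=\chi_b-\chi_a=\omega+i\alpha,\qquad
\Lambda=\Theta[\chi_a,\chi_b]=\frac{\Theta(\chi_b)-\Theta(\chi_a)}{\chi_b-\chi_a}.
\end{equation}
A divided difference at equal arguments means the derivative. The velocity-matching condition of Ref.~\cite{HDW} is necessary as well as sufficient, for every flow.

\begin{proposition}\label{crit}
A fundamental wave is transformed if and only if $\Lambda$ is real. It then travels with velocity $-\Lambda$.
\end{proposition}
\begin{proof}
The ratios $F_j=\psi^{(j)}[1]/\psi_0^{(j)}$ depend on $(x,t)$ only through $Z=x+\Lambda t$ and $Z^*$, which proves sufficiency. Suppose that the wave is transformed and $\Lambda$ is non-real, so that $Z$ takes all complex values.

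For a breather or BS, let $\chi_a$ be non-real and put $\zeta=\varphi_b/\varphi_a$, which is proportional to $e^{i\kappa Z}$. Eqs.~(\ref{gram}) and (\ref{DT}) give $|F_j|^2=1+2\Re(\gamma_j\zeta)+O(|\zeta|^2)$, where, respectively,
\[
\gamma_j=\frac{\chi_a-\chi_a^*}{\chi_b-\chi_a^*}\,\frac{\kappa^2}{(\chi_a+\beta_j)(\chi_b+\beta_j)},\qquad
\gamma_j=\frac{\chi_a+\beta_j}{\chi_a^*+\beta_j}\,\frac{(\lambda^*-\lambda)v_j}{a_j\,y_a^\dagger y_a}.
\]
Some $\gamma_j$ is nonzero. This contradicts the invariance of $|F_j|$ under $\zeta\mapsto\zeta e^{i\kappa(V+\Lambda)t}$ for all real $t$.

For an RW, differentiating the kernels in Eq.~(\ref{gram}) and using $\lambda'(\chi_a)=0$ gives
\[
F_j=\frac{s_j^*}{s_j}\left[1+\frac{2i\Im(s_j\xi)-1}{|s_j|^2\big(|\xi|^2+(2\Im\chi_a)^{-2}\big)}\right],\qquad s_j=\chi_a+\beta_j,\quad \xi=iZ+\text{const}.
\]
Since $|F_j|\to1$ along each line $x-Vt=\text{const}$, we would have $|F_j|\equiv1$. This fails when $s_j\xi$ is real and large.
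\end{proof}

A transformed breather is periodic if $\alpha=0$ and is a soliton otherwise. For $\omega\alpha\neq0$ it has oscillating tails and is called a multipeak soliton.

\subsection{Mechanism in the degenerate region}
Fix a real $\beta_0$ and put $w_{a,b}=\chi_{a,b}+\beta_0$. We call a fundamental wave \emph{mirror symmetric} if $w_a+w_b$ is purely imaginary and $w_aw_b$ is real. Equivalently, the pair $\{w_a,w_b\}$ is invariant under $w\mapsto-w^*$.

To relate this to degeneracy, take $N=2$, $a_1=a_2=a$ and $\beta_{1,2}=\beta_0\pm\beta$. Then $z=(w_a+w_b)/2$ satisfies
\begin{equation}\label{z}
z^2=\beta^2-a^2+\tfrac14\kappa^2\pm\sqrt\nu,\qquad \nu=a^4-4a^2\beta^2+\kappa^2\beta^2 .
\end{equation}
For ABs, KMSs and RWs, $\kappa^2$ is real. Since $\Im z>0$, the degeneracy criterion $\nu\geq0$ of Ref.~\cite{HDW} holds exactly when $z$ is imaginary, that is, when the wave is mirror symmetric. For ABs, this description also appears in Refs.~\cite{Lan,LiZhao}. The static BSs of Ref.~\cite{HDW} are mirror symmetric as well.

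\begin{theorem}\label{mech}
Let $\mathcal E(w^2)$ be the even part of the polynomial $\Theta(w-\beta_0)$. For any $N$ and any flow, a mirror symmetric wave is transformed if and only if $\mathcal E[w_a^2,w_b^2]=0$. For the CH and CLPD equations, this condition is, respectively,
\begin{equation}\label{degcond}
6\varepsilon\beta_0=1,\qquad\qquad 2\varepsilon\,(w_a^2+w_b^2+6\beta_0^2-4A)=1 .
\end{equation}
\end{theorem}
\begin{proof}
The divided difference of $w^k$ is a real polynomial in $w_a+w_b$ and $w_aw_b$, of parity $(-1)^{k-1}$ in the first variable. It is therefore real for odd $k$ and imaginary for even $k$. Hence
\[
i\Im\Lambda=(w_a+w_b)\,\mathcal E[w_a^2,w_b^2],
\]
and $w_a+w_b\neq0$. For the CH equations, $\Theta=\varepsilon\chi^3+\frac12\chi^2-3\varepsilon A\chi+\text{const}$, so $\mathcal E(s)=(\frac12-3\varepsilon\beta_0)s+\text{const}$. For the CLPD equations, Eq.~(\ref{Theta4}) gives $\mathcal E(s)=-\varepsilon[s^2+(6\beta_0^2-K)s]+\text{const}$.
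\end{proof}

This is the mechanism asked for in Ref.~\cite{HDW}, where $\beta_0=0$. Odd dispersion only translates a degenerate wave, so the third-order term cannot cancel the oscillation produced by the second-order term. The fourth-order term can. Moreover, $\Theta$ is even on that background, so these transformed waves are exactly static. The CH obstruction disappears at the single mean wavenumber $\beta_0=1/(6\varepsilon)$, where all mirror symmetric waves are transformed at once. This parallels the observation of Ref.~\cite{Lan}.

\begin{remark}
A TW with $\omega\alpha\neq0$ is never mirror symmetric, however small $\beta$ is. In the CH equations with $\beta_0=0$, we have $\Im\Lambda=\Im z+\varepsilon\Im(3z^2+\kappa^2/4)$. For the lower sign in Eq.~(\ref{z}), the coefficient of $\varepsilon$ tends to $2\omega\alpha$ as $\beta\to0$. Such TWs can therefore be transformed by the third-order effect as well.
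\end{remark}

\subsection{Number of transformed waves}
\begin{theorem}\label{count}
Fix a flow of order $n$ and a background with distinct wavenumbers. For each real $V$, at most $N\lfloor(n-1)/2\rfloor$ pairs $\{\chi_a,\chi_b\}$, over all $\lambda$ with $\Im\lambda>0$, satisfy $\Lambda=-V$. Equality holds when $V/f_n$ is large and positive, and for all large $|V|$ if $n$ is even.
\end{theorem}
\begin{proof}
Put $s=\chi_a+\chi_b$ and $p=\chi_a\chi_b$. Eq.~(\ref{lam}) gives $1+\sum_ja_j^2/(p+s\beta_j+\beta_j^2)=0$, so $p$ is an eigenvalue of $J(s)=-(sB+B^2+\mathbf a\mathbf a^\top)$. Write $\Lambda+V=H(s,p)$ with a real polynomial $H$. The matrix polynomial $\mathcal H(s)=H(s,J(s))$ has leading term $f_ns^{n-1}I$, so its determinant is real of degree $N(n-1)$.

Each pair gives a kernel vector of $\mathcal H(s)$ with $\Im s>0$, and different $p$ with the same $s$ give independent vectors. The number of pairs is thus at most the number of zeros of $\det\mathcal H$ in the upper half-plane, counted with multiplicity. This proves the bound for odd $n$. For even $n$, $\mathcal H(s)$ is symmetric for real $s$, and each of its $N$ ordered eigenvalues changes sign. At least $N$ zeros are then real, and the bound follows again.

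Near $\lambda=\infty$, the eigenvalues of $L$ are the analytic branches $\lambda+O(\lambda^{-1})$ and $-\beta_j+O(\lambda^{-1})$. Pairing the first with any of the other $N$ gives $\Lambda=f_n\lambda^{n-1}[1+O(\lambda^{-1})]$. By Rouch\'e's theorem, $\Lambda=-V$ has a solution asymptotic to each root of $\lambda^{n-1}=-V/f_n$. In the stated cases, $\lfloor(n-1)/2\rfloor$ of these roots lie in the open upper half-plane.
\end{proof}

Thus, for every $\varepsilon\neq0$, the CLPD equations have exactly $N$ transformed TW pairs at each large velocity. In particular, different TWs can be transformed at the same $\varepsilon$ (compare Sec.~3.2 of Ref.~\cite{HDW}).

\section{Resonance modes}\label{s4}
In this section, we turn to resonant modes, whose branches share both $\varepsilon$ and $\lambda$. By Proposition~\ref{crit}, the transition is complete exactly when all $\Lambda_{kl}=\Theta[\chi_k,\chi_l]$, $k<l$, are real.

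\subsection{Complete transition patterns}
\begin{lemma}\label{geo}
Let $\Theta$ be a real polynomial of degree $n\geq1$.
\begin{enumerate}
\item[(a)] For any complex $C$, the polynomial $\Theta-C$ has at most $\lceil n/2\rceil$ zeros in the open upper half-plane.
\item[(b)] If all $\Lambda_{kl}$ are real and the $\chi_k$ are not collinear, then there is a real $V$ such that $\Theta(\chi)+V\chi$ takes the same value at all $\chi_k$.
\item[(c)] If $\chi_k=z_0+\tau_ku$ with real $\tau_k$ and $|u|=1$, put $g(\tau)=\Im[u^*\Theta(z_0+\tau u)]$. All $\Lambda_{kl}$ are real if and only if $\prod_k(\tau-\tau_k)$ divides $g(\tau)-g(\tau_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For real $C$, the zeros are symmetric under conjugation. For non-real $C$ there are no real zeros, so the count is constant while $C$ moves in an open half-plane. As $C\to\pm i\infty$, the zeros approach $n$ equally spaced non-real directions, of which at most $\lceil n/2\rceil$ point upwards.

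(b) Any three points satisfy
\[
(\Lambda_{12}-\Lambda_{13})(\chi_1-\chi_2)+(\Lambda_{23}-\Lambda_{13})(\chi_2-\chi_3)=0 .
\]
If they form a proper triangle, both real coefficients vanish, and the three $\Lambda$'s have a common value $-V$. Every further point forms a proper triangle with some side of this one, so the same $V$ applies to it.

(c) We have $g[\tau_k,\tau_l]=\Im\Lambda_{kl}$, and no point is listed more than twice.
\end{proof}

For three real numbers $\tau_k$, let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions.

\begin{theorem}\label{main}
Let $\varepsilon\neq0$ and $K=4A+1/(2\varepsilon)$. A resonant mode of the $N$-component CLPD equations undergoes a complete transition if and only if it is of one of the following types.
\begin{enumerate}
\item[(I)] $\varepsilon=-1/(8A)$, and $\chi_k=\tau_ke^{i\theta}$ with $\tau_k\geq0$ and one $\theta\in\{\pi/3,2\pi/3\}$. The number $m$ is unrestricted.
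\item[(II)] $m=3$, and $\chi_k=z_0+\tau_ke^{i\theta}$ with $\tau_k\geq0$, $0<\theta<\pi$ and $c=\cos\theta\notin\{0,\pm\frac12\}$, where
\begin{equation}\label{II}
8cz_0=(1-4c^2)(\sigma_1-\rho),\qquad K=6z_0^2+(1-4c^2)(\sigma_2-\sigma_1\rho),\qquad \rho=\frac{\sigma_3}{\sigma_2}.
\end{equation}
\item[(III)] $m=3$, and $\chi_k=\tau_k+ih$ with $h>0$, $\sigma_1=0$ and $K=-2(h^2+\sigma_2)$.
\item[(IV)] The distinct eigenvalues are two real numbers $\chi_1,\chi_2$ and one non-real $\chi_3$, with
\[
\chi_1+\chi_2+2\Re\chi_3=0,\qquad K=(\chi_1+\chi_2)^2-\chi_1\chi_2-|\chi_3|^2 .
\]
If $\chi_3$ is listed twice, then also $\Re[(\chi_3-\chi_1)(\chi_3-\chi_2)]=0$.
\end{enumerate}
Type IV requires two different repeated wavenumbers, and hence $N\geq4$.
\end{theorem}
\begin{proof}
\emph{Non-collinear eigenvalues.} If the transition is complete, Lemma~\ref{geo}(b) makes all $\chi_k$ zeros of one quartic $\Theta(\chi)+V\chi-C$. There are at least three distinct ones, so by Lemma~\ref{geo}(a) one of them is real. Then $C$ is real, and the conjugate of each non-real eigenvalue is another zero. Counting zeros leaves one non-real and two real eigenvalues, and the quartic equals
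\[
-\varepsilon(\chi-\chi_1)(\chi-\chi_2)(\chi-\chi_3)(\chi-\chi_3^*).
\]
By Eq.~(\ref{Theta4}), such real $V$ and $C$ exist exactly when the cubic and quadratic coefficients match. These are the two displayed conditions of type IV. The last condition says that $\Theta'(\chi_3)$ is real.

\emph{A horizontal line.} Take $z_0=ih$ and $u=1$ in Lemma~\ref{geo}(c). Then
\[
g(\tau)-g(0)=-4\varepsilon h\,[\tau^3-(h^2+K/2)\tau].
\]
Divisibility holds exactly when $m=3$, $\sigma_1=0$ and $\sigma_2=-h^2-K/2$. This is type III.

\emph{Any other line.} Let $z_0$ be its real point and $u=e^{i\theta}$ with $0<\theta<\pi$. Then $\tau_k\geq0$, and the value $0$ occurs at most once. Since $\Theta'(z_0)$ is real, $g$ has no linear term:
\begin{equation}\label{g}
g(\tau)-g(0)=-\varepsilon\sin\theta\,\big[(4c^2-1)\tau^4+8cz_0\tau^3+(6z_0^2-K)\tau^2\big].
\end{equation}
This polynomial vanishes identically exactly when $c=\pm\frac12$, $z_0=0$ and $K=0$, which is type I.

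Otherwise, divisibility and Rolle's theorem give $m-1$ distinct positive zeros of the nonzero polynomial $g'(\tau)/\tau$, whose degree is at most two. Hence $m=3$ and $4c^2\neq1$. The sum of the two zeros is nonzero, so $c\neq0$. Divisibility now means that, up to an additive constant, the bracket in Eq.~(\ref{g}) equals
\[
(4c^2-1)(\tau^3-\sigma_1\tau^2+\sigma_2\tau-\sigma_3)(\tau+\rho)
\]
for some real $\rho$. Here $\sigma_2>0$. The coefficient of $\tau$ gives $\rho=\sigma_3/\sigma_2$, and those of $\tau^3$ and $\tau^2$ give the other relations in Eq.~(\ref{II}).
\end{proof}

Lemma~\ref{HB} turns these eigenvalue sets into solutions. For type I, choose any $N\geq2$ and any $0<\tau_1<\dots<\tau_{N+1}$, construct the background, and set $\varepsilon=-1/(8A)$. All $N(N+1)/2$ branches are then multipeak solitons.

For type II with $N=2$, choose distinct $\tau_k>0$ and $\theta$, compute $z_0$ and $K$ from Eq.~(\ref{II}), construct the background, and set $\varepsilon=1/[2(K-4A)]$. For fixed $\tau_k$, the difference $K-4A$ is rational in $c$ by Eq.~(\ref{div}) below, and it equals $-4A<0$ at $c=\frac12$. So only finitely many $\theta$ are excluded, and the family has four free parameters. Table~\ref{tab} summarizes types I--III.

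\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Complete transitions with distinct non-real eigenvalues.}\label{tab}
\begin{tabular}{ccccc}
\hline\hline
Type&Eigenvalues&$m$&Branches&Pattern\\ \hline
I&ray of argument $\pi/3$ or $2\pi/3$&up to $N+1$&multipeak solitons&$m-1\leftrightarrow1$\\
II&oblique line&3&multipeak solitons&$2\leftrightarrow1$\\
III&horizontal line&3&periodic waves&not localized\\
\hline\hline
\end{tabular}
\end{table}

\begin{remark}\label{BS}
A two-component BS resonant mode is never completely transformed. Its eigenvalues are $-\beta,\chi_a,\chi_b$ with $(\chi_a+\beta)(\chi_b+\beta)=-A$. If they are collinear, the line must be vertical, which Theorem~\ref{main} excludes. The conclusion of Ref.~\cite{HDW} is therefore correct in this case.
\end{remark}

\subsection{Soliton fusion and fission}
\begin{corollary}\label{fusion}
Consider a mode of type I or II with $\tau_1<\dots<\tau_m$, and put $V_{kl}=-\Lambda_{kl}$. In one of the limits $t\to\pm\infty$, it separates into the $m-1$ solitons $(k,k+1)$, with distinct velocities $V_{k,k+1}$. In the other, it reduces to the single soliton $(1,m)$. Precisely, on $x=Vt+\xi$ the ratios $F_j$ converge locally uniformly in $\xi$ to those of the stated soliton if $V$ is its velocity, and to constants of modulus one for all other $V$.
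\end{corollary}
\begin{proof}
By Lemma~\ref{geo}(c), $\Theta(\chi_k)=u(\vartheta_k+ig_0)$ with real $\vartheta_k$ and $g_0$. Up to a common factor,
\[
\varphi_k=C_k\exp[iu(\tau_kx+\vartheta_kt)],\qquad V_{kl}=-\frac{\vartheta_l-\vartheta_k}{\tau_l-\tau_k}.
\]
The points $(\tau_k,\vartheta_k)$ form a strictly concave or strictly convex chain. For type I, this holds because $\vartheta_k$ is $\pm\varepsilon\tau_k^4$ plus an affine function of $\tau_k$. For type II, equal velocities would make all three eigenvalues zeros of one quartic $\Theta+V\chi-C$. At least two of them are non-real, so this is excluded by the count in the first part of the proof of Theorem~\ref{main}.

On $x=Vt+\xi$, the modes maximizing $\tau_kV+\vartheta_k$ dominate exponentially as $t\to-\infty$, and those minimizing it dominate as $t\to+\infty$. For a concave chain, the maximum is unique unless $V=V_{k,k+1}$, and the minimum is unique unless $V=V_{1m}$. In each exceptional case, exactly the two indicated modes tie. For a convex chain the limits are exchanged. Finally, the $y_k$ are linearly independent, so Eq.~(\ref{DT}) makes $F_j$ a continuous function of the projective point $[\varphi_1:\dots:\varphi_m]$.
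\end{proof}

For type I with $\theta=\pi/3$ and $m=N+1$, the chain is concave. Hence $N$ solitons fuse into one, and
\begin{equation}
V_{kl}=\frac{(\tau_k+\tau_l)(\tau_k^2+\tau_l^2)-4\mu_1}{8A}.
\end{equation}
A two-component example is
\begin{equation}
a_1^2=4,\quad a_2^2=6,\quad \beta_1=0,\quad \beta_2=-2,\quad \varepsilon=-\frac1{80},\quad \lambda=\frac{3+7\sqrt3\,i}{2}.
\end{equation}
The eigenvalues are $u,2u,4u$ with $u=e^{i\pi/3}$, and $\Theta(\chi)-\Theta(0)=(\chi^4-48\chi)/80$. Solution (\ref{gram}) consists of two multipeak solitons with velocities $63/80$ and $168/80$, which merge into one with velocity $133/80$.

\section{Resonance modes on the symmetric background}\label{s5}
In this section, we solve the conditions of Theorem~\ref{main} on the background used in Ref.~\cite{HDW}.

\begin{theorem}\label{sym}
Let $N=2$, $a_1=a_2=a$ and $\beta_1=-\beta_2=\beta$. Complete transitions of the CLPD equations occur exactly in the following two cases.
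\begin{enumerate}
\item[(i)] \emph{Soliton branches.} Here $3/8<\beta^2/a^2\leq\sqrt2-1$ and
\begin{equation}\label{epslam}
\varepsilon=-\frac{1-d}{a^2[2r+9+(r-18)d]},\qquad
\lambda=a\sqrt{\frac{3}{2(1-d)}}\,\big(\pm\sqrt d+i\sqrt r\big),
\end{equation}
where $r=3+2\beta^2/a^2$ and $d$ is the positive root of
\begin{equation}\label{R}
\mathcal R(r,d):=r(3r-14)d^2+(42+28r-12r^2)d+4r-15=0 .
\end{equation}
For $\beta^2/a^2<\sqrt2-1$, the mode is a Y-shaped junction of three multipeak solitons. At the endpoint it is an RW resonant mode.
\item[(ii)] \emph{Periodic branches.} Here $1/4<\beta^2/a^2<1$, $\varepsilon=1/(20\beta^2-24a^2)$ and $\lambda=3i\sqrt{a^2-\beta^2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
There are no transitions for $\varepsilon=0$, since then $\Lambda=(\chi_a+\chi_b)/2$. Remark~\ref{BS} excludes $\beta=0$. For $\beta\neq0$,
\begin{equation}\label{cubic}
\prod_k(\chi-\chi_k)=(\chi-\lambda)(\chi^2-\beta^2)-2a^2\chi .
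\end{equation}
For type III, comparing coefficients gives $\lambda=3ih$, $\sigma_3=0$, $h^2-\sigma_2=3\beta^2$ and $3h^2-\sigma_2=\beta^2+2a^2$. Hence $h^2=a^2-\beta^2$, the $\tau_k$ are $0$ and $\pm\sqrt{4\beta^2-a^2}$, and $K=10\beta^2-4a^2$. This is case (ii). We treat types I and II in three steps.

\emph{Step 1: matching the background.} The conditions are invariant when $\chi,\lambda,a,\beta$ are multiplied by $s>0$ and $\varepsilon$ by $s^{-2}$. We may thus set $\sigma_1=1$. Put $S=\sigma_2$, $d=1-3S$ and $\eta=4c^2$. The $\tau_k$ are positive and not all equal, so $0<d<1$. With $w=\chi-z_0$ and $u^2=2cu-1$, expansion gives
\begin{equation}\label{div}
\prod_k(\chi-\chi_k)=(w+2cS-u)\Delta-A_1w+A_0,
\end{equation}
where
\[
\Delta=w^2-2cSw+(\eta-1)S\rho,\quad A_1=S[1-\eta S+(\eta-1)\rho],\quad A_0=2cS\rho[1-(\eta-1)S].
\]
In Lemma~\ref{HB}, this means $\mathcal P_2=\Delta$ and $A=A_1$. Comparing first the imaginary and then the real parts of the coefficients, we see that Eqs.~(\ref{cubic}) and (\ref{div}) agree exactly when
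\begin{equation}\label{match}
z_0=-cS,\quad \beta^2=c^2S^2-(\eta-1)S\rho,\quad 2a^2=A_1,\quad \lambda=u-3cS,\quad A_0=cSA_1 .
\end{equation}
Since $z_0\neq0$, type I is excluded. The first relation in Eq.~(\ref{II}) becomes $(\eta-1)\rho=\eta-1-2\eta S$. Therefore $2a^2=\eta Sd$ and $4\beta^2=S(4-\eta-3\eta d)$, so that
\begin{equation}\label{par}
S=\frac{1-d}{3},\qquad \eta=\frac4{1+rd},\qquad \rho=\frac{1+8d-3rd}{3(3-rd)} .
\end{equation}
The last relation in Eq.~(\ref{match}) now reads
\[
(1+8d-3rd)(4r+3-rd)=6(1-d)(3-rd),
\]
which is Eq.~(\ref{R}). Eqs.~(\ref{II}) and (\ref{match}) also give
\begin{equation}\label{Ksym}
\frac K{a^2}=\frac{7-2r-(r-2)d}{2(1-d)},\qquad \lambda=cd+i\sin\theta .
\end{equation}
With $a^2=\eta d(1-d)/6$ and $\sin^2\theta=\eta rd/4$, these are equivalent to Eq.~(\ref{epslam}).

\emph{Step 2: reality of the $\tau_k$.} They are the roots of $\tau^3-\tau^2+S\tau-S\rho$, whose discriminant is $[4d^3-(1-3d-27S\rho)^2]/27$. Put $\mathcal D=1-3(r+1)d+rd^2$. The relation $A_0=cSA_1$ can also be written as $\rho(2+3S-3\eta S)=S(1-\eta S)$, or
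\[
27S\rho\,\mathcal D=(1-d)^2(1-4d-3rd).
\]
It follows that $\mathcal D\,(1-3d-27S\rho)=4d^2(r+d)$. In particular $\mathcal D\neq0$, and the discriminant equals
\[
\frac{4d^3}{27\mathcal D^2}\big[\mathcal D^2-4d(r+d)^2\big]
=\frac{4d^3(1-d)^2}{27\mathcal D^2}\big[(1+rd)^2-4(r+1)^2d\big].
\]
With $\delta=\sqrt d$, the roots are therefore real exactly when
\begin{equation}\label{rplus}
r\leq r_+(\delta):=\frac{1-2\delta}{\delta(2-\delta)},
\end{equation}
and equality corresponds to a double root.

\emph{Step 3: the range of $r$.} Since $r>3$, inequality (\ref{rplus}) forces $3\delta^2-8\delta+1>0$, so $\delta<0.132$. For such $\delta$, both $r_+d$ and $15d/4$ are below $0.07$. Whenever $0<rd<0.07$,
\[
\partial_r\mathcal R=4+28d-14d^2-6(4-d)rd>2 .
\]
Direct substitution gives
\[
\mathcal R(\tfrac{15}4,d)=-\tfrac{165}{16}d^2-\tfrac{87}4d<0,\qquad
\mathcal R(r_+,d)=\frac{4(1-\delta)^2(1+\delta)(7\delta^2-10\delta+1)}{\delta(2-\delta)} .
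\]
So Eq.~(\ref{R}) has a root $r\in(3,r_+]$ exactly when $\delta\leq\delta_*=(5-3\sqrt2)/7$. This root is unique, exceeds $15/4$, and tends to $15/4$ as $d\to0$. It equals $r_+$ only at $\delta_*$, where $r_+=1+2\sqrt2$. It increases continuously with $d$, because
\[
\partial_d\mathcal R=2r(3r-14)d+42+28r-12r^2<42+29r-12r^2<0 .
\]
Thus $r$ runs once through $(15/4,\,1+2\sqrt2\,]$, which is the stated range of $\beta^2/a^2$. In this range, the leading and constant coefficients in Eq.~(\ref{R}) have opposite signs, so $d$ is its only positive root.

Conversely, for these $(r,d)$, Eq.~(\ref{par}) gives $1<\eta<4$ and $S,\rho>0$. The $\tau_k$ are then real, positive and not all equal. Eq.~(\ref{Ksym}) gives $K<0$, so $\varepsilon$ is finite. For either sign of $c=\pm\sqrt\eta/2$, Eqs.~(\ref{II}) and (\ref{match}) hold, and we obtain a mode of type II.
\end{proof}

The soliton window is narrow, approximately $0.612<|\beta|/a\leq0.644$. It does not contain the value $\beta=a$ used for the TW and RW resonance figures of Ref.~\cite{HDW}.

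\section{Higher-order flows}\label{s6}
In this section, we fix a resonant mode and vary the real polynomial $f$. If the eigenvalues lie on a non-horizontal line of angle $\theta$, let $q$ be the least positive integer with $\sin q\theta=0$. Set $q=\infty$ if there is no such integer or the line is horizontal.

\begin{theorem}\label{order}
For a mode with $m\geq2$ distinct non-real eigenvalues, the least order $n\geq2$ of a flow (\ref{hier}) that transforms all its branches is
\begin{equation}
n_{\min}=\begin{cases}2m-1,&\text{if the eigenvalues are not collinear},\\ \min(m,q)+1,&\text{if they are collinear}.\end{cases}
\end{equation}
In the first case, every complete transition turns the whole mode into a single travelling wave.
\end{theorem}
\begin{proof}
The linear map $f\mapsto\Theta$ preserves the degree and the leading coefficient. We may therefore choose the real polynomial $\Theta$ freely.

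For non-collinear eigenvalues, Lemma~\ref{geo}(a,b) gives $m\leq\lceil n/2\rceil$, that is, $n\geq2m-1$. It also shows that all ratios $\varphi_l/\varphi_k$ depend only on $x-Vt$. Conversely, take the polynomial of degree at most $2m-1$ with $\Theta(\chi_k)=i$ and $\Theta(\chi_k^*)=-i$. It is real by uniqueness of interpolation, has degree at least two, and has all $\Lambda_{kl}=0$.

For collinear eigenvalues, Lemma~\ref{geo}(c) imposes $m-1$ real homogeneous linear conditions on $\Theta$. They have a nonzero solution in the span of $\chi^2,\dots,\chi^{m+1}$, so $n_{\min}\leq m+1$. On a non-horizontal line with real point $z_0$,
\[
g(\tau)-g(0)=\sum_{k=2}^n\frac{\Theta^{(k)}(z_0)}{k!}\sin[(k-1)\theta]\,\tau^k .
\]
If $q<\infty$, the choice $\Theta=(\chi-z_0)^{q+1}$ makes $g$ constant, so $n_{\min}\leq q+1$.

Suppose finally that a complete transition occurs with $2\leq n\leq\min(m,q)$. On a non-horizontal line, $g'(\tau)/\tau$ has degree exactly $n-2$, but it has $m-1$ positive zeros by Rolle's theorem. On a horizontal line, $g$ has degree exactly $n-1\geq1$, but it takes one value at $m$ points. Both are impossible.
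\end{proof}

For three eigenvalues, the third order suffices only on a vertical line, where the solitons have no oscillating tails. The fourth order is thus the first at which a junction of three multipeak solitons exists. At the fifth order, with freely chosen coefficients, every mode with three distinct non-real eigenvalues can be completely transformed.

\section{Conclusions}\label{s7}
We classified the complete state transitions of resonant modes in the $N$-component CLPD equations. Apart from one family with two real eigenvalues, they require collinear eigenvalues. They include Y-shaped multipeak solitons and, at $\varepsilon=-1/(8A)$, the fusion of $N$ solitons into one. On the symmetric two-component background, all branches can become solitons exactly for $3/8<\beta^2/a^2\leq\sqrt2-1$. For the full hierarchy, we determined the least order of a complete transition and the sharp number of transformed waves with a common velocity. We also traced the different behavior of degenerate waves in the CH and CLPD equations to the parity of the dispersion polynomial. Modes in which an eigenvalue is used three or more times were not considered, and we make no claim about the stability of the transformed waves under perturbations.

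\begin{thebibliography}{99}
\small
\bibitem{AB} N.~N. Akhmediev and V.~I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986).
\bibitem{KM} E.~A. Kuznetsov, Sov. Phys. Dokl. \textbf{22}, 507 (1977); Y.-C. Ma, Stud. Appl. Math. \textbf{60}, 43 (1979).
\bibitem{TW} M. Tajiri and Y. Watanabe, Phys. Rev. E \textbf{57}, 3510 (1998).
\bibitem{RW} D.~H. Peregrine, J. Austral. Math. Soc. Ser. B \textbf{25}, 16 (1983).
\bibitem{Chow} A. Chowdury, A. Ankiewicz and N. Akhmediev, Moving breathers and breather-to-soliton conversions for the Hirota equation, Proc. R. Soc. A \textbf{471}, 20150130 (2015).
\bibitem{Wang16} L. Wang et al., Breather-to-soliton transitions, nonlinear wave interactions, and modulational instability in a higher-order generalized nonlinear Schr\"odinger equation, Phys. Rev. E \textbf{93}, 012214 (2016).
\bibitem{Crabb} M. Crabb and N. Akhmediev, Two-breather solutions for the class I infinitely extended nonlinear Schr\"odinger equation and their special cases, arXiv:2009.09853.
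\bibitem{Manakov} S.~V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{Liu22} C. Liu, S.-C. Chen, X. Yao and N. Akhmediev, Modulation instability and non-degenerate Akhmediev breathers of Manakov equations, Chin. Phys. Lett. \textbf{39}, 094201 (2022).
\bibitem{Liu24} C. Liu, W.-J. Che and N. Akhmediev, Classification of beating solitons, their physical spectra, and second-order nonlinear superpositions, Phys. Rev. E \textbf{110}, 044210 (2024).
\bibitem{Gelash} A. Gelash and A. Raskovalov, Vector breathers in the Manakov system, arXiv:2211.07014.
\bibitem{Pan} L. Pan, L. Wang et al., Non-degenerate localised waves beyond Manakov system and their new perspectives, Nonlinearity \textbf{37}, 105016 (2024).
\bibitem{Bo} L.-J. Bo and X.-B. Wang, Resonance interaction of vector breathers and exotic dynamics in the coupled Hirota equation, arXiv:2610.23723.
\bibitem{Xu} T. Xu, M. Li and L. Li, Anti-dark and Mexican-hat solitons in the Sasa-Satsuma equation on the continuous wave background, arXiv:1408.4219.
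\bibitem{Lan} M. Lan, L. Wang and Y. Zhao, Vector Akhmediev breathers and state transitions in the degenerate and nondegenerate regimes for the coupled Sasa-Satsuma system, arXiv:2608.17104.
\bibitem{HDW} R. Han, M. Dong and L. Wang, Novel transition mechanisms of vector localized waves induced by the fourth-order effect, arXiv:2609.07335.
\bibitem{LiZhao} Z. Li and Z. Zhao, Critical spectral scaling of degenerate and nondegenerate Akhmediev breathers in a vector Lakshmanan-Porsezian-Daniel equation, arXiv:2612.40259.
\bibitem{TU} C.-L. Terng and K. Uhlenbeck, B\"acklund transformations and loop group actions, Comm. Pure Appl. Math. \textbf{53}, 1 (2000).
\bibitem{Zak} V.~E. Zakharov, Benney equations and quasiclassical approximation in the method of the inverse problem, Funct. Anal. Appl. \textbf{14}, 89 (1980).
\bibitem{Ling} L. Ling and L.-C. Zhao, Modulational instability and homoclinic orbit solutions in vector nonlinear Schr\"odinger equation, Commun. Nonlinear Sci. Numer. Simul. \textbf{72}, 449 (2019).
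\bibitem{Levin} B.~Ya. Levin, \emph{Distribution of Zeros of Entire Functions} (American Mathematical Society, 1980), Ch.~VII.
\end{thebibliography}
\end{document}
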